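\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\mc}{\mathcal}
\newcommand{\fl}{\mathfrak l}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}

\title[Class numbers mod $\ell$ and governing fields]{On class numbers and Fourier coefficients of half-integral weight mod $\ell$, with applications to governing fields}
\author{Claude}
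\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell$ be an odd prime and $d>1$ a square-free integer. We prove that for infinitely many square-free $n$ the class number of $\Q(\sqrt{-n})$ is divisible by a prescribed power of $\ell$, while that of $\Q(\sqrt{-dn})$ is prime to $\ell$. A refinement shows that no criterion of R\'edei type can decide whether $\ell$ divides the class number. We also prove that the coefficients mod $\ell$ of a modular form of half-integral weight are governed by a number field only if they are supported on finitely many square classes.
\end{abstract}
\maketitle

\section{Introduction}
This article asks whether the class number $h(-n)$ of $\Q(\sqrt{-n})$, or more generally the $n$-th Fourier coefficient of a form of half-integral weight, can be read off modulo an odd prime $\ell$ from the splitting behaviour of the prime factors of $n$. Two classical theories suggest the question.

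The first concerns the prime $2$. By the work of R\'edei and Reichardt, the $4$-rank of the class group depends only on the residues mod $8$ of the primes dividing $n$ and on their mutual Legendre symbols. This led Cohn and Lagarias \cite{CL} to the notion of a governing field. The second concerns integral weight. Here the theorems of Deligne and Serre show that a prime $p$ enters the coefficients mod $\ell$ only through its Frobenius class in a fixed number field \cite{Se}. Serre noted that his results extend to half-integral weight when $\ell=2$, and when the coefficients lie in finitely many square classes. For recent progress modulo powers of $2$, see \cite{Mah}.

One definition covers both theories. Say that a finite Galois extension $M/\Q$ \emph{governs} a function $\phi$ on the positive integers (or on the square-free ones) if
\begin{equation}\label{gov}
\phi(p^jn)=\phi(q^jn)
\end{equation}
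whenever $p,q\nmid 2n$ are unramified primes with the same Frobenius class in $M$, and $\leg wp=\leg wq$ for all primes $w\mid n$. Thus $\Q(\mu_8)$ governs the $4$-rank, and the coefficients mod $\ell$ of any form of integral weight have a governing field.

We now describe our results. In section~\ref{classsec} we prove (Theorem~\ref{pairs}) that for every odd prime $\ell$, every $j\ge1$ and every square-free $d>1$, there are infinitely many square-free $n$ with
\begin{equation}\label{mixed}
\ell^j\mid h(-n)\qquad\text{and}\qquad \ell\nmid h(-dn).
\end{equation}
So nothing like Scholz's reflection theorem links two imaginary quadratic fields in this way. Komatsu \cite{Ko} has shown that both class numbers can be made divisible by any given integer, and Byeon \cite{By} that both can be made prime to $3$. We know of no earlier result of the mixed type \eqref{mixed}. The difficulty is that the known families with $\ell^j\mid h(-n)$ are sparse, as are those with $\ell\nmid h(-dn)$ for large $\ell$, and one has to make them meet. From a refined form of \eqref{mixed} we deduce that \emph{no number field governs the property $\ell\mid h(-n)$} (Corollary~\ref{nogov}).

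In section~\ref{halfsec} we treat arbitrary holomorphic forms of half-integral weight. We show that Serre's two cases are the only ones with a governing field (Theorem~\ref{dich}). For eigenforms, the square-free coefficients mod $\ell$ are not a linear combination of multiplicative functions, unless all but finitely many vanish (Corollary~\ref{mult}).

The proofs start from the product of a form with a theta series, as in Hartung \cite{Ha} and Ono--Skinner \cite{OS}. Ideal classes of order $\ell^j$ come from the construction of Nagell \cite{Na}, with an auxiliary prime as in Yamamoto \cite{Ya}. This construction needs coefficients of the product at $\ell^j$-th powers, and mod $\ell$ these see only $\ell^j$-th powers in the Hecke algebra. The main point of the paper is that the rest of the algebra can be recovered by applying $U_{p^2}$ to the half-integral factor, for $p$ inert in $\Q(\sqrt d)$ (Proposition~\ref{Up} and Lemma~\ref{gen}). Here we borrow the good-dihedral primes of Khare--Wintenberger \cite{KW} and a tangent space argument in the style of Taylor--Wiles (cf.\ \cite{DDT}). The isolation of newforms by Hecke operators follows Balog--Ono \cite{BO} and, mod $\ell$, B\"ocherer--Das \cite{BD}.

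One limitation should be stated. In \eqref{gov} the field which governs $p\mapsto\phi(pn)$ is $M(\sqrt w: w\mid n)$. Cohn and Lagarias allow an arbitrary field for each $n$. We do not rule out governing fields in that weaker sense.

\section{Setting and notation}
Throughout, $\ell$ is an odd prime and $e(z)=\exp(2\pi iz)$. We identify $\mathbf C$ with $\overline\Q_\ell$. We write $\mc O$ for the integers of a finite extension of $\Q_\ell$, enlarged when necessary, $\fl$ for its maximal ideal and $\F=\mc O/\fl$. A form $f=\sum a(f,n)e(n\tau)$ is \emph{integral} if all $a(f,n)$ lie in $\mc O$. Congruences between coefficients are mod $\fl$.

Half-integral weights $\kappa$ are taken with the multiplier $j(\gamma,\tau)$ of $\theta=\sum_{t\in\Z}e(t^2\tau)$, and their levels are divisible by $8$. We use the following facts from \cite{Sh}. The operators $f|U_m=\sum a(f,mn)e(n\tau)$ and $f|V_m=f(m\tau)$ send $M_\kappa(N,\chi)$ to $M_\kappa(Nm,\chi\leg{4m}{\cdot})$, and $f|U_{p^j}$ has level $Np$. For $x$ mod $R$, let $f^{(x)}$ be the part of $f$ with $n\equiv x\bmod R$. Then
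\begin{equation}\label{comp}
f^{(x)}|\gamma=\chi(d)f^{(a^2x)}\qquad\text{for }\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(NR^2).
\end{equation}
For $p\nmid N$, let $\Tr$ be the trace from $\Gamma_1(N)\cap\Gamma_0(p)$ to $\Gamma_1(N)$. The definition of the Hecke operators by double cosets gives, in integral and half-integral weight respectively,
\begin{equation}\label{trU}
\Tr(G|U_p)=p\,T(p)G,\qquad \Tr(f|U_{p^2})=p\,T(p^2)f .
\end{equation}

For an integral form $G$ of integral weight, let $\mc V(G)$ be the $\mc O$-module it generates under the Hecke and diamond operators away from the level. It is finitely generated and consists of integral forms. A newform \emph{occurs} in $G$ if its eigenvalues occur in $\mc V(G)\otimes\Q$.

A newform $g$ of weight $k\ge2$ and character $\chi$ has an $\ell$-adic representation $\rho_g$ of $G_\Q$, with semisimple reduction $\bar\rho_g$. Its determinant is $\chi\varepsilon^{k-1}$, where $\varepsilon$ is the cyclotomic character. At $p\ne\ell$ it is given by the local Langlands correspondence \cite{Ca}. In particular, if $p$ exactly divides the level, then:
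\begin{itemize}
\item[(G1)] if $\chi$ is unramified at $p$, the inertia group $I_p$ acts unipotently and $(\tr\rho_g(\mathrm{Frob}_p))^2=\chi(p)p^{k-2}(p+1)^2$;
\item[(G2)] if the $p$-part of $\chi$ is $\leg{\cdot}{p}$, then $\rho_g|I_p\cong1\oplus\leg{\cdot}{p}$. This holds for Eisenstein series as well.
\end{itemize}

\section{Products with theta series}

\subsection{The action of $\SL(2,\F_r)$}\label{weil}
Let $r$ be an odd prime, and let $U$, $U^-$ be the upper and lower unipotent subgroups of $\SL(2,\F_r)$. For $b\in\F_r^\times$, let $\omega_b$ be the Weil representation on functions on $\F_r$, in which $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ multiplies $\delta_y$ by $e(by^2/r)$. We need the following standard facts (see \cite{Ge} and \cite[\S4.1]{Bu}).
\begin{itemize}
\item[(W1)] $\omega_b$ is unitary, and its $U^-$-invariants are the multiples of the constant function $\mathbf 1$.
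\item[(W2)] The even part $\omega_b^+$ is irreducible. The representation induced from the quadratic character of a Borel subgroup is $\omega_b^+\oplus\omega_{b'}^+$, where $bb'$ is a non-square.
\item[(W3)] If $-bb'$ is a non-square, $\omega_{b'}\otimes\omega_b$ acts on functions on $\F_{r^2}$ and commutes with the group $C$ of elements of norm one. For a character $\eta$ of $C$ with $\eta^2\ne1$, the $\eta$-eigenspace is the irreducible cuspidal representation $\sigma_\eta$.
\end{itemize}

Let $f$ have half-integral weight on $\Gamma=\Gamma_1(N)$, with $r\nmid N$. Put $f^*(\tau)=f(\tau/r)$, and $f^*_x(\tau)=f^{(x)}(\tau/r)$ for $x\in\F_r$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ with $r\mid b$, the formula for $j(\gamma,\tau)$ gives $f^*|\gamma=\leg drf^*$. So $\SL(2,\F_r)=\Gamma/(\Gamma\cap\Gamma(r))$ acts on the span of the translates of $f^*$.

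\begin{lem}\label{Phi}
For each $b\in\F_r^\times$ there is an equivariant map from $\omega_b^+$ to this span which sends $\delta_y+\delta_{-y}$ to $f^*_{by^2}$ for $y\ne0$. If $f$ is supported on the exponents $bt^2$ $(t\in\Z)$, it also sends $\mathbf 1$ to $f^*$ and $\delta_0$ to $f^*_0$.
\end{lem}
\begin{proof}
The span is a quotient of the induced representation in (W2), whose standard generator maps to $f^*$. Both components of this generator are non-zero and $U^-$-invariant, so we may identify each with $\mathbf 1$. Projecting onto the eigenspaces of $U$ gives the first claim. In the second case the map on $\omega_{b'}^+$ kills $\delta_1+\delta_{-1}$, so it is zero by irreducibility.
\end{proof}

\subsection{Ensuring large Galois images}\label{large}
Let $\nu\ge13$ be a prime different from $\ell$, let $r\ne\ell$ be a prime with $r\equiv-1\bmod\nu$, and let $\psi$ be a character of $C$ of order $\nu$. Fix a positive integer $b$ prime to $r$. For $x,t\in\F_r$ with $-bx$ a non-square, put $\alpha=bt+\sqrt{-bx}$, $z=\psi(\alpha/\bar\alpha)$ and
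\begin{equation}\label{W}
W(x,bt^2)=\begin{cases}z+z^{-1}&\text{if $\alpha\bar\alpha$ is a non-square in $\F_r$},\\ z+z^{-1}-z^2-z^{-2}&\text{if $\alpha\bar\alpha$ is a square in $\F_r$}.\end{cases}
\end{equation}
Put $W=0$ elsewhere on $\F_r^2$. Then $W(u^2x,u^2y)=W(x,y)$ for $u\ne0$. The first value in \eqref{W} is always a unit of $\mc O$. The second equals $-z^{-2}(z-1)(z^3-1)$, which is a unit when $z\ne1$.

Let $f$ and $\vartheta$ be forms of half-integral weight and level prime to $r$, of total weight at least $2$, with $\vartheta$ supported on the exponents $bt^2$. Define
\[
[f,\vartheta]=\sum_{x,y\bmod r}W(x,y)f^{(x)}\vartheta^{(y)} .
\]
We call $\bar\rho_g$ \emph{large} if the commutator subgroup of its image is conjugate to $\SL(2,\F')$ for a finite field $\F'$ with $\#\F'\ge12$.

\begin{prop}\label{big}
$[f,\vartheta]$ is a cusp form. Let $g$ be a newform occurring in it, and let $\Sigma$ be a finite set of primes such that $\rho_g(I_p)$ is unipotent for $p\notin\Sigma\cup\{r\}$. If $r$ splits in every quadratic field whose discriminant is supported on $\Sigma$, then $\bar\rho_g$ is large.
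\end{prop}
\begin{proof}
Choose $b'$ with $-bb'$ a non-square. Regard $w(y,t)=W(b'y^2,bt^2)$ as a function of $\alpha=bt+y\sqrt{-bb'}$. It is even in $y$ and in $t$, and it vanishes for $y=0$. By Lemma~\ref{Phi}, the form $G^*(\tau)=[f,\vartheta](\tau/r)$ is therefore the image of $w$ under an equivariant map on $\omega_{b'}^+\otimes\omega_b^+$.

Formula \eqref{W} gives $w$ for every $\alpha\ne0$, since for $y=0$ one has $z=1$ and $\alpha\bar\alpha$ is a square. So $w$ is a sum of eigenvectors of $C$ with characters $\psi^{\pm2},\psi^{\pm4}$. By (W3), $G^*$ generates a sum of representations $\sigma_\eta$ with $\eta$ of order $\nu$. The constant term at any cusp is a functional invariant under a conjugate of $U$, so it vanishes on this sum. Thus $G^*$ is a cusp form.

The $\sigma_\eta$ are self-dual and stable under conjugation by $\GL(2,\F_r)$. Hence the adelic lift of $G^*$ also generates a sum of them under $\SL(2,\Z_r)$. It follows that the local component of $g$ at $r$ contains the cuspidal representation of $\GL(2,\F_r)$ attached to an extension $\tilde\eta$ of some such $\eta$ to $\F_{r^2}^\times$. This component is supercuspidal of level zero. By \cite[\S\S11, 34]{BH} and \cite{Ca}, the restriction of $\rho_g$ to the decomposition group $D_r$ is induced from the unramified quadratic extension, and the ratio of the two characters of $I_r$ is $\tilde\eta^{\pm(r-1)}$. This ratio has order $\nu$. So $\bar\rho_g|D_r$ is absolutely irreducible, and the projective image of $I_r$ has order $\nu$.

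Suppose that the projective image of $\bar\rho_g$ is dihedral. The associated quadratic character is unramified outside $\Sigma$, because there the projective inertia groups have odd order. It is therefore trivial on $D_r$, and $\bar\rho_g(D_r)$ is abelian, a contradiction. As $\nu>5$, Dickson's classification leaves only $\mathrm{PSL}(2,\F')$ and $\mathrm{PGL}(2,\F')$, with $\nu\mid\#\F'\pm1$.
\end{proof}

\subsection{Sieving, and the operator $U_{p^2}$}
\begin{lem}\label{sieve}
Let $(B_p)_{p\in\mc P}$ be commuting endomorphisms of a finite $\F$-vector space $\mc V$, indexed by an infinite set of primes. Put $B_u=\prod_{p\mid u}B_p$ for square-free $u$ composed of these primes.

(a) The span of the $B_u$ contains the algebra generated by those operators which equal $B_p$ for infinitely many $p$.

(b) Let $\mc V=\mc V'\oplus\mc V''$ be a stable decomposition. Suppose that each system of eigenvalues on $\mc V'$ differs from each one on $\mc V''$ at infinitely many $p$. Then the projection onto $\mc V'$ lies in the span of the $B_u$.
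\end{lem}
\begin{proof}
In a monomial in the operators of (a), the factors can be realised by distinct primes. This proves (a). These operators include $B_p$ for all but finitely many $p$. So in (b) they separate the two sets of eigenvalue systems, and the projection is an idempotent of the algebra they generate.
\end{proof}

Now take $b=1$ and $f\in M_{3/2}(N,\chi)$ with $\chi$ quadratic. Let $\xi$ be a function on $(\Z/R\Z)^2$ with $\xi(u^2x,u^2y)=\xi(x,y)$ for units $u$, and suppose $r\nmid NR$. Put
\begin{equation}\label{angle}
\langle f\rangle=\sum_{x,y\bmod R}\xi(x,y)[f^{(x)},\theta^{(y)}]=\sum_{n,t}\xi(n,t^2)W(n,t^2)a(f,n)e((n+t^2)\tau).
\end{equation}
By \eqref{comp} and Proposition~\ref{big}, $\langle f\rangle\in S_2(N',\chi)$ with $N'=N(Rr)^2$. The next result is the main tool for section~\ref{classsec}.

\begin{prop}\label{Up}
Let $p\nmid N'$ satisfy $\chi(p)=-1$ and $T(p^2)f=(p+1)f$. Let $\mc E$ be the projection onto the span of the forms $g|V_m$, where $g$ runs over some set of newforms of level prime to $p$. Suppose that $\Delta_p=(p+1)^2+T(p)^2$ is invertible on $\mc ES_2(N',\chi)$. Then
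\begin{equation}\label{Ap}
\mc E\langle f|U_{p^2}\rangle=A_p\,\mc E\langle f\rangle+Y'|V_p,\qquad A_p=p+2-2(p+1)^2\Delta_p^{-1},
\end{equation}
for some $Y'\in S_2(N',\chi)$.
\end{prop}
\begin{proof}
Write $T=T(p)$ and $G=\langle f\rangle=\sum_i c_if_i\vartheta_i$, where $f_i$ and $\vartheta_i$ are components of $f$ and $\theta$ mod $Rr$. Put
\[
P=\sum_i c_i\,(f_i|U_p)(\vartheta_i|U_p).
\]
It arises from \eqref{angle} by replacing $\theta(\tau)$ with $\theta(p^2\tau)$ and then applying $U_p$. The two descriptions show that $P\in S_2(N'p,\chi)$. The invariance of $\xi W$ gives $P|U_p=\langle f|U_{p^2}\rangle$. We claim that
\begin{equation}\label{two}
\Tr P=TG,\qquad \Tr(P|U_p)=p(p+1)G .
\end{equation}

The trace commutes with the translations by $(Rr)^{-1}\Z$, as one sees by taking coset representatives $\equiv1\bmod N'$. So $\Tr\langle f|U_{p^2}\rangle=\langle\Tr(f|U_{p^2})\rangle$, and the second formula follows from \eqref{trU}.

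For the first formula we use section~\ref{weil} at the prime $p$. Let $\Av$ be the average over $\SL(2,\F_p)$, so that $\Tr=(p+1)\Av$. The forms $f_i|U_p$ and $\vartheta_i|U_p$ are the $U$-averages of $f_i^*$ and $\vartheta_i^*$. The form $f_i^*$ is $U^-$-invariant. By (W1) and Lemma~\ref{Phi}, the $U^-$-average of $\vartheta_i|U_p$ is $\vartheta_i^*/p$. Hence
\[
\Av\big((f_i|U_p)(\vartheta_i|U_p)\big)=\Av\big(f_i^*\cdot\vartheta_i|U_p\big)=\tfrac1p\Av(f_i^*\vartheta_i^*)=\tfrac1p\Av\big((f_i\vartheta_i)|U_p\big).
\]
Together with \eqref{trU}, this proves \eqref{two}.

The image of $\mc E$ contains no $p$-new form, so $\mc EP=X+Y|V_p$ with $X,Y\in\mc ES_2(N',\chi)$. On $S_2(N',\chi)$ we have $U_p=T+pV_p$, so $\Tr(Y|V_p)=-p^{-1}TY$ by \eqref{trU}. Thus \eqref{two} becomes
\[
(p+1)X-p^{-1}TY=T\mc EG,\qquad pTX+(p+1)Y=p(p+1)\mc EG .
\]
Solving, we get $\Delta_pX=2(p+1)T\mc EG$ and $TX+Y=A_p\mc EG$. Finally, $\mc EP|U_p=TX+Y+pX|V_p$.
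\end{proof}

\begin{rmk}
For $\chi(p)=1$ the same computation gives the scalar $A_p=p$, which carries no information. This is where $d>1$ is needed in \eqref{mixed}.
\end{rmk}

\section{Class numbers}\label{classsec}
\begin{thm}\label{pairs}
Let $j\ge1$, let $d>1$ be square-free, and let $\Sigma$ be a finite set of primes containing those dividing $6d\ell$. Let $n_0>0$ be square-free, with a prime factor outside $\Sigma$, and with $\ell\nmid h(-dn_0)$. Then there are infinitely many square-free $n>0$ such that

(a) $\Q(\sqrt{-n})$ has an ideal class of order $\ell^j$;

(b) $\ell\nmid h(-dn)$;

(c) $n/n_0$ is a square in $\Q_p$ for all $p\in\Sigma$.

\noindent If $d$ is a norm from $\Q(\sqrt{-n_0})$, one can also require that it is a norm from $\Q(\sqrt{-n})$.
\end{thm}
By Hartung \cite{Ha}, infinitely many imaginary quadratic fields have class number prime to $\ell$. So a suitable $n_0$ always exists, and \eqref{mixed} follows.

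Let $\chi=\leg{4d}{\cdot}$. Let $g_0$ be a newform of weight $2$ and character $\chi$ such that $\bar\rho=\bar\rho_{g_0}$ is large. The \emph{class} of $g_0$ consists of the newforms $g$ of weight $2$ and character $\chi$ for which $\bar\rho_g$ is a twist of $\bar\rho$ by a character of order at most $2$. Let $\Omega$ be the open set of $\sigma\in G_\Q$ with
\begin{equation}\label{Omega}
\chi(\sigma)=-1,\quad \bar\varepsilon(\sigma)\ne-1,\quad \tr\bar\rho(\sigma)\ne0,\quad (\tr\bar\rho(\sigma))^2+(1+\bar\varepsilon(\sigma))^2\ne0 .
\end{equation}

\begin{lem}\label{gen}
Let $N'$ be a multiple of $\ell$ and of the level of $g_0$, and let $\mc E$ be the projection attached to the class of $g_0$. On $\mc ES_2(N',\chi)$, the $\mc O$-algebra generated by all $T(p)^2$, $p\nmid N'$, is already generated by those with $\mathrm{Frob}_p\in\Omega$.
\end{lem}
We prove the lemma after the theorem.

\begin{proof}[Proof of Theorem~\ref{pairs}]
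Put $K_0=\Q(\sqrt{-n_0})$. Let $\mc K$ be any finite set of imaginary quadratic fields containing $K_0$ and $\Q(\sqrt{-3})$. It suffices to find one $n$ whose field is not in $\mc K$.

\smallskip\emph{Step 1: auxiliary choices.} Add to $\Sigma$ a prime $r_0\equiv1\bmod12$ with $\leg{dn_0}{r_0}=-1$. Take a prime $\nu\ge13$ outside $\Sigma$ and prime to $n_0$. As $K_0$ is ramified outside $\Sigma$, there is a prime $r$, inert in $K_0$, with
\[
r\equiv1\bmod 8\textstyle\prod_{p\in\Sigma}p,\qquad r\equiv-1\bmod\nu .
\]
We use $\psi$ and $W$ from section~\ref{large}, with $b=1$.

In each field of $\mc K$, the elements which generate $\ell$-th powers of ideals form a finite group modulo $\ell$-th powers. Let $L$ be a Galois number field containing $\mu_{4r\ell}$, the fields of $\mc K$, and the $\ell$-th roots of all these elements.

Let $\alpha_1\in K_0$ have norm $d$ if this is possible, and put $\alpha_1=1$ otherwise. Take a split prime $\mathfrak b$ of $K_0$ outside $\Sigma$, unramified in $L$ and prime to $\alpha_1$ and $\bar\alpha_1$. Put
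\[
\alpha_0=c\,\alpha_1^{\ell^j}\beta^2=t_0+y_0\sqrt{-n_0},\qquad\gamma_0=\alpha_0/\bar\alpha_0 ,
\]
with $\beta$ and $c$ chosen as follows. By the Chinese remainder theorem we take an integer $\beta\in K_0$ which is prime to $\Sigma$, $r$ and $\bar{\mathfrak b}$, has valuation $1$ at $\mathfrak b$, and makes $\psi(\gamma_0\bmod r)\ne1$. The positive integer $c$ is prime to $r$ and makes $t_0,y_0$ integers; then $r\nmid t_0y_0$. Write $-4dn_0y_0^2=D\ell^{2a}m^2$, with $D$ fundamental and $\ell\nmid m$. Enlarging $c$, we may assume that $m$ is an $\ell(\ell-1)$-th power.

Put $n_1=n_0y_0^2$ and $N_0=t_0^2+n_1$. Since $N_0$ is a square or $d$ times a square, we have $N_0=N_1s^2$, with $N_1$ supported on $\Sigma$ and $s$ prime to $\Sigma$ and $r$.

The element $\gamma_0$ has valuation $2$ at $\mathfrak b$, so it is not an $\ell$-th power in $L$. By Chebotarev's theorem there is a prime $r_1>N_0$ outside $\Sigma$, split completely in $L$, such that $\gamma_0$ is not an $\ell$-th power modulo the primes above $r_1$. As $r_1\equiv1\bmod4r$, the prime $r$ splits in all quadratic fields with discriminant supported on $\Sigma\cup\{r_1\}$.

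Let $R=r_1\prod_{p\in\Sigma}p^k$, and let $\xi$ be the characteristic function of
\[
\{(u^2n_1,u^2t_0^2):u\in(\Z/R\Z)^\times\}.
\]
We take $k$ so large that $\xi(n,t^2)\ne0$ forces $n/n_1$, $t^2/t_0^2$ and $(n+t^2)/N_0$ to be squares of units at every $p\in\Sigma$.

\smallskip\emph{Step 2: the modular forms.} Let $H$ be the Hurwitz class number. The series $\sum H(n)e(n\tau)$, taken over the non-residues $n$ mod $r_0$, is a holomorphic form of weight $3/2$ and trivial character. Indeed, the non-holomorphic part of Zagier's Eisenstein series is supported on the exponents $-t^2$ (cf.\ \cite{Co}). Applying $V_{\ell^{2a}}$ and $U_{4d}$, we obtain
\[
f=\sum_{\leg{dn}{r_0}=-1}H(4dn/\ell^{2a})e(n\tau)\in M_{3/2}(N,\chi),
\]
with $N$ supported on $\Sigma$. The fields $\Q(i)$ and $\Q(\sqrt{-3})$ do not contribute. For a fundamental discriminant $D'<-4$ one has
\begin{equation}\label{hur}
H(|D'|y^2)=h(D')\prod_{p^i\| y}\Big(1+\big(p-\leg{D'}p\big)(1+p+\dots+p^{i-1})\Big).
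\end{equation}
Hence $a(f,n)$ is an integer multiple of $h(-dn)$, and $T(p^2)f=(p+1)f$ for $p\notin\Sigma$. By the choice of $m$, we also have $\ell\nmid a(f,n_1)$.

For square-free $v$ prime to $N'=N(Rr)^2$, put $G_v=\langle f|U_{v^2}\rangle\in S_2(N'v,\chi)$. By (G1) and Proposition~\ref{big}, every newform occurring in $G_v$ has large residual representation. A term of $a(G_1,N_0)$ with $\xi\ne0$ has $t^2\equiv t_0^2\bmod r_1$, so $t=\pm t_0$. Therefore
\begin{equation}\label{seed}
a(G_1,N_0)=2W(n_1,t_0^2)\,a(f,n_1)\not\equiv0 .
\end{equation}

Two of these newforms lie in the same class as soon as their eigenvalues for $T(p)^2$ are congruent for almost all $p$ with $\chi(p)=1$. Indeed, the representations $\Ad^0\bar\rho$ are then irreducible with equal traces on $\ker\chi$. So on $G_\Q$ they agree up to a twist by $\chi$, and this twist is excluded by determinants. The projective representations are thus equivalent, and the determinants of the $\bar\rho$ agree.

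Consequently the projection attached to any class is an idempotent of the integral Hecke algebra of $\mc V(G_v)$. By \eqref{seed} we can fix a class, with projection $\mc E$, such that
\begin{equation}\label{seed2}
a(T(s^2)\mc EG_1,N_1)=a(\mc EG_1,N_0)\not\equiv0 .
\end{equation}

\smallskip\emph{Step 3: removing $s$.} Let $\mc P$ be the set of $p\nmid N'$ with $\mathrm{Frob}_p\in\Omega$. For $p\in\mc P$, (G1) and \eqref{Omega} show that $p$ does not exactly divide the level of any member of our class. Thus Proposition~\ref{Up} applies. Moreover $\Delta_p$ is invertible on $\mc E\mc V(G_1)$ and $2(p+1)^2$ is a unit, so $\mc O[A_p]=\mc O[T(p)^2]$.

The operator $T(s^2)$ is a polynomial over $\mc O$ in squares of Hecke operators at primes. By Lemma~\ref{gen}, it is a polynomial in the $A_p$, $p\in\mc P$. Each $A_p$ mod $\fl$ is a continuous function of $\mathrm{Frob}_p$, and so recurs for infinitely many $p$. By Lemma~\ref{sieve}(a) and \eqref{seed2}, there is a square-free $v$ composed of primes of $\mc P$ with $a(A_v\mc EG_1,N_1)\not\equiv0$.

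Apply \eqref{Ap} to the primes of $v$ one at a time. It shows that $\mc EG_v$ and $A_v\mc EG_1$ have the same coefficients at all indices prime to $v$. Hence
\begin{equation}\label{seed3}
a(\mc EG_v,N_1)\not\equiv0 .
\end{equation}

\smallskip\emph{Step 4: removing $\mc E$.} For $p\nmid N'v$ with $\chi(p)=1$, put
\[
S_p=T(p^{2\ell^j})-p\,T(p^{2\ell^j-2})\equiv(T(p)^2-2p)^{\ell^j}\pmod\ell .
\]
By Step 2, these operators separate the classes occurring in $G_v$. So Lemma~\ref{sieve}(b) and \eqref{seed3} give a square-free product $u$ of such primes with $a(S_uG_v,N_1)\not\equiv0$. Using the invariance of $\xi W$, and writing $n=N_1u^{2\ell^j}-t^2$, we find
\[
a(S_uG_v,N_1)=\sum_t\xi(n,t^2)W(n,t^2)\sum_{w\mid(u,t)}\mu(w)\,w\,a(f,v^2n/w^2).
\]
Fix a $t$ whose term is non-zero mod $\fl$. Then $n>0$, and (b) and (c) hold. Put $K=\Q(\sqrt{-n})$.

No prime $p\mid(u,t)$ splits in $K$. Otherwise $p$ would also split in $\Q(\sqrt{-dn})$. The $p$-factor in \eqref{hur} would then be $p^i$, and the inner sum would vanish.

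\smallskip\emph{Step 5: the ideal class.} Let $\alpha=t+\sqrt{-n}$ and $\gamma=\alpha/\bar\alpha$, so that
\[
\gamma+\gamma^{-1}+2=4t^2/(N_1u^{2\ell^j}).
\]
At a non-split prime, $\gamma$ is a unit. Above a split prime $p$, its valuation is
\[
\pm\max\big(0,\,v_p(N_1u^{2\ell^j})-v_p(4t^2)\big).
\]
For $p\in\Sigma$ this is, up to sign, the valuation of $\gamma_0$, which is a multiple of $\ell^j$. For $p\mid u$ it is $\pm2\ell^j$, and for all other $p$ it is $0$. Hence $(\gamma)=\mathfrak a^{\ell^j}$ for a fractional ideal $\mathfrak a$.

Since $\xi(n,t^2)\ne0$, the prime $r_1$ splits in $K$, and $\gamma$ and $\gamma_0$ have the same minimal polynomial mod $r_1$. So $\gamma$ is not an $\ell$-th power modulo the primes above $r_1$. By the choice of $L$, this shows that $K\notin\mc K$. In particular all units of $K$ are $\ell$-th powers. If $\mathfrak a^{\ell^{j-1}}$ were principal, $\gamma$ would be an $\ell$-th power. So the class of $\mathfrak a$ has order $\ell^j$.

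Finally, the norm of $\alpha$ lies in the square class of $N_0$, which gives the last assertion. The square-free part of $n$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gen}]
We first show that $\bar\rho(\Omega)$ spans the space of $2\times2$ matrices. As $\chi$ is even and non-trivial, there is a $\sigma_0$ satisfying the first two conditions of \eqref{Omega}: multiply by complex conjugation if necessary. These conditions persist on the coset of $\sigma_0$ modulo commutators, whose image is $\bar\rho(\sigma_0)\SL(2,\F')$. The other two conditions remove three affine hyperplanes. Put $Q=\#\F'$. A hyperplane contains at most $2Q^2$ points of the coset, and $8Q^2<Q^3-Q$. So the remaining points do not lie in a hyperplane.

Let $\mc R$ be Mazur's universal ring for deformations of $\bar\rho$ which are unramified outside $N'$ and have determinant $\chi\varepsilon$. Let $\mathbf t$ be the universal trace. We claim that the $\mathbf t(\sigma)^2$, $\sigma\in\Omega$, generate $\mc R$ topologically. It suffices to show that a deformation $(1+\epsilon c)\bar\rho$ to $\F[\epsilon]/(\epsilon^2)$ is trivial if its squared traces on $\Omega$ lie in $\F$.

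For such a deformation, $\tr(c(\sigma)\bar\rho(\sigma))=0$ on $\Omega$, because $\tr\bar\rho(\sigma)\ne0$. For $\tau\in J=\ker\bar\rho\cap\ker\chi$ we have $\tau\Omega=\Omega$ and $c(\tau\sigma)=c(\tau)+c(\sigma)$. So $\tr(c(\tau)\bar\rho(\sigma))=0$ for all $\sigma\in\Omega$, whence $c(\tau)=0$. Thus $c$ is a cocycle of $G_\Q/J$ with values in $\Ad^0\bar\rho$. The commutator subgroup of $G_\Q/J$ is $\SL(2,\F')$, for which $H^0$ and $H^1$ of $\Ad^0$ vanish \cite[Lemma~2.48]{DDT}. By inflation--restriction, $c$ is a coboundary. This proves the claim.

Let $g$ run over the members of the class with level dividing $N'$. Each $\rho_g$ has a twist, by a character of order at most $2$, which is a deformation of the above kind. We get a continuous homomorphism $\mc R\to\prod_g\mc O$ sending $\mathbf t(\mathrm{Frob}_p)^2$ to $T(p)^2$. Frobenius elements are dense in $\Omega$, and every $\mc O$-subalgebra of $\prod_g\mc O$ is closed. The lemma follows.
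\end{proof}

\begin{cor}\label{nogov}
Let $M/\Q$ be a finite Galois extension. There are unramified primes $p,q$ with the same Frobenius class in $M$, and infinitely many square-free $n$ prime to $pq$, such that $\leg wp=\leg wq$ for all primes $w\mid n$ and
\[
\ell\mid h(-qn),\qquad\ell\nmid h(-pn).
\]
\end{cor}
\begin{proof}
For any finite set of odd primes $\not\equiv1\bmod\ell$, some imaginary quadratic field is ramified at all of them and has class number prime to $\ell$. This is a case of Wiles' theorem \cite{Wi}; for $\ell=3$ see also \cite{NH}. So there is a square-free $pm$ with $\ell\nmid h(-pm)$, where $p$ is an odd prime unramified in $M$, and $m$ has a prime factor not dividing $6\ell$.

The field $M(\mu_{8m})$ is unramified at $p$. Hence there is a large prime $q$ with the same Frobenius class as $p$ in this field, and with $\leg{-qm}p=1$. The Hilbert symbol $(pq,-qm)$ is trivial at $p$. It is trivial at the places dividing $2m\infty$, where $pq$ is a square. By the product formula it is trivial everywhere, so $pq$ is a norm from $\Q(\sqrt{-qm})$.

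Apply Theorem~\ref{pairs} with $d=pq$, $n_0=qm$ and $\Sigma$ the set of primes dividing $6pq\ell$. By (c), the resulting integers have the form $qn$ with $n$ prime to $pq$. As $pq$ is a norm from $\Q(\sqrt{-qn})$, we have $\leg{pq}w=1$ for all odd primes $w\mid n$. Since $p\equiv q\bmod8$, quadratic reciprocity finishes the proof.
\end{proof}

\section{Modular forms of half-integral weight}\label{halfsec}
For a general form there are no ideal classes to construct. We compare inertia groups instead.

\begin{prop}\label{compare}
Let $f,g$ be integral forms of half-integral weight on $\Gamma_1(N)$. Let $q\nmid N\ell$ be a prime, and $E$ a real quadratic field ramified at $q$. Suppose that $a(f,q^jn_0)\not\equiv0$, with $j$ odd and $q\nmid n_0$. Then for any $R$ prime to $q$ there is an $m\equiv1\bmod R$, all of whose prime factors split in $E$, such that
\[
a(f,q^jn_0m)\not\equiv a(g,n_0m).
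\]
\end{prop}
\begin{proof}
Suppose not. After multiplying by an Eisenstein series of level one which is $\equiv1$, we may assume that the weights exceed $1$. Write $E=\Q(\sqrt d)$ with $d$ square-free. Take an integer $s>\sqrt d$ prime to $q$, and put $c=s^2-d$. We may assume that $2s^2cd/q$ divides $R$. Put $\vartheta=\theta(d\tau)$ and
\[
f_1=\sum_{m\equiv1\,(R)}a(f,q^jn_0m)e(cm\tau),\qquad g_1=\sum_{m\equiv1\,(R)}a(g,n_0m)e(cm\tau).
\]
For some multiple $N'$ of $8\ell R$ prime to $q$, the form $g_1$ is on $\Gamma_1(N')$, while $f_1$ and $\vartheta$ are on $\Gamma_1(N')\cap\Gamma_0(q)$ with character $\leg{\cdot}q$.

Choose a prime $\nu\ge13$ not dividing $N'q$, and a prime $r$ with $r\equiv1\bmod N'$, $r\equiv-1\bmod\nu$ and $\leg rq=-1$. Then $d$ and $-cd$ are non-squares mod $r$. With $b=d$ in section~\ref{large}, put $G=[f_1,\vartheta]$ and $G'=[g_1,\vartheta]$. The first case of \eqref{W} gives
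\begin{equation}\label{nz}
a(G,s^2)=2W(c,d)\,a(f,q^jn_0)\not\equiv0 .
\end{equation}

Let $u$ be a square-free product of primes $p\nmid N'qr$ which split in $E$. Suppose that $cm+dt^2=s^2u^2$ with $m\equiv1\bmod R$. A prime factor of $m$ does not divide $2sd$. Either it divides $u$, or $d$ is a square modulo it. In both cases it splits in $E$. By our assumption, therefore,
\begin{equation}\label{eq}
a(T(u^2)G,s^2)\equiv a(T(u^2)G',s^2).
\end{equation}
By \eqref{nz}, \eqref{eq} and Lemma~\ref{sieve}(b), some eigenform occurring in $G$ and some eigenform occurring in $G'$ have congruent eigenvalues for $T(p^2)$, for almost all split $p$. Let $\bar\rho$ and $\bar\rho'$ be their residual representations. Then $\Sym^2\bar\rho$ and $\Sym^2\bar\rho'$ have the same trace on $G_E$.

The character of $G$ is trivial at $q$. So $\bar\rho(I_q)$ is unipotent by (G1), and $\bar\rho$ is large by Proposition~\ref{big}. Hence $\Sym^2\bar\rho|G_E$ is absolutely irreducible. By the linear independence of irreducible characters, it is isomorphic to $\Sym^2\bar\rho'|G_E$.

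Let $\iota$ be the $\ell$-th power of an element of $I_q\setminus G_E$. Then $\bar\rho(\iota)=1$, while $\bar\rho'(\iota)$ has eigenvalues $1,-1$ by (G2). For $\sigma\in G_E$, the commutator $[\iota,\sigma]$ lies in $G_E$ and is killed by $\Sym^2\bar\rho$, hence also by $\Sym^2\bar\rho'$. By Schur's lemma, $\Sym^2\bar\rho'(\iota)$ is a scalar. But its eigenvalues are $1,-1,1$, a contradiction.
\end{proof}

\begin{thm}\label{dich}
Let $f$ be an integral form of half-integral weight on $\Gamma_1(N)$. Then $n\mapsto a(f,n)\bmod\fl$ is governed by a number field if and only if it is supported on finitely many square classes.
\end{thm}
\begin{proof}
Suppose that there are only finitely many classes. Take $M$ ramified at all primes dividing their square-free representatives, and containing the field that governs $T(p^2)$ mod $\fl$ on the Hecke module of $f$. Concretely, let $M$ contain $\mu_{N\ell}$ and a field governing the Shimura lifts of $f$ attached to these classes; here we first raise the weight as above, so that the lifts are holomorphic forms of integral weight. For odd $j$, both sides of \eqref{gov} vanish. For even $j$, write $n=Dm^2$ with $D$ square-free. M\"obius inversion expresses $a(f,Dm^2p^j)$ through coefficients of the $D$-th lifts of $f$ and its diamond translates, and the resulting expression depends on $p$ only through its Frobenius class in $M(\sqrt D)$. Adjoining the finitely many $\sqrt D$ gives a governing field.

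Conversely, suppose that there are infinitely many classes and that $M$ governs $f$. Then $a(f,q^jn_0)\not\equiv0$ for some odd $j$ and some prime $q\nmid N\ell n_0$ unramified in $M$. Take a large prime $p$ with the same Frobenius class as $q$ in $M(\mu_{8n_0})$. Apply Proposition~\ref{compare} at level $Np$, with $g=f|U_{p^j}$, $E=\Q(\sqrt{pq})$ and $R=8$. The integer $n=n_0m$ is prime to $pq$ and satisfies $\leg wp=\leg wq$ for all primes $w\mid n$. Yet $a(f,q^jn)\not\equiv a(f,p^jn)$, contrary to \eqref{gov}.
\end{proof}

\begin{cor}\label{mult}
Let $f\in M_\kappa(N,\chi)$ be an integral form of half-integral weight which is an eigenform mod $\fl$ of all $T(p^2)$, $p\nmid N\ell$. Suppose that $a(f,n)\not\equiv0$ for infinitely many square-free $n$. Then, on the square-free integers, $a(f,n)\bmod\fl$ is not a finite linear combination of multiplicative functions with values in an extension field of $\F$.
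\end{cor}
\begin{proof}
Suppose that it is a combination of $\phi_1,\dots,\phi_k$. Choose square-free $n_1,\dots,n_k$ such that the vectors $(\phi_1(n_i),\dots,\phi_k(n_i))$ span all vectors of this form. Sort the primes $p\nmid N\ell n_1\cdots n_k$ into finitely many sets according to the residues of $a(f,pn_1),\dots,a(f,pn_k)$. If $p$ and $q$ lie in the same set, then
\begin{equation}\label{pq}
a(f,pn)\equiv a(f,qn)\quad\text{for all square-free $n$ prime to $pq$}.
\end{equation}

We can choose $q$ in an infinite set so that $a(f,qn_0)\not\equiv0$ for some square-free $qn_0$. Take $p\nmid qn_0$ in the same set. Apply Proposition~\ref{compare} with $g=f|U_p$, $E=\Q(\sqrt{pq})$ and $R=N\ell n_0$, and write $m=m_0v^2$ with $m_0$ square-free. Every prime $w\mid v$ has $\leg pw=\leg qw$. So by the Hecke relations, $a(f,pn_0m)$ and $a(f,qn_0m)$ arise mod $\fl$ from $a(f,pn_0m_0)$ and $a(f,qn_0m_0)$ on multiplication by the same factor. This contradicts \eqref{pq}.
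\end{proof}

\end{document}
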